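\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\title[A short proof that $h_0x_j\neq0$]{A short proof that $h_0x_j\neq 0$\\ in the cohomology of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Li and Y.~Li proved that the product $h_0x_j$ on the Adams $6$-line is nonzero for all $j\ge3$, so that $e_{j+1}$ supports a nonzero Adams differential. We give a short proof of their theorem. Their main computation is replaced by a divisibility lemma, which follows from Euler's identity for cubic forms and a congruence modulo $4$ on the Adams $3$-line.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\F[\xi_1,\xi_2,\dots]$ be the dual Steenrod algebra. For a left comodule $M$ over a Hopf algebra $\Gamma$, write $\Ext_\Gamma(M)=\Ext_\Gamma(\F,M)$. Put $H^{s,t}=\Ext_A^{s,t}(\F)$, where $t$ is the internal degree. The indecomposable class $x_0\in H^{5,42}$ generates the family
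\[
x_j=(\Sq^0)^jx_0\in H^{5,\,21\cdot2^{j+1}}.
\]

\begin{theorem}[Li--Li \cite{LL}]
For every $j\ge3$, the product $h_0x_j$ is nonzero.
\end{theorem}

Bruner's formula \cite[Ch.~VI]{BMMS} gives the Adams differential $d_2(e_{j+1})=h_0x_j$. The theorem therefore implies Minami's New Doomsday Conjecture \cite{Minami} for the $e$-family.

\subsection*{Previous work}
The only earlier proof we know is that of \cite{LL}, which follows the method of Burklund and Xu \cite{BX}. It shows that the class $q_0x_{j-1}$, which represents $h_0x_j$ in the Cartan--Eilenberg spectral sequence, is nonzero on the $E_2$-page and is not hit by a differential. Most of the work goes into proving that the source of a possible $d_3$ vanishes. For this, Li and Li list $26$ classes in an auxiliary spectral sequence and compute a differential on each. They then resolve the linear dependences among the targets using four more differentials, and rework the computation for $j=3$.

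\subsection*{What is new}
We keep the Cartan--Eilenberg spectral sequence, but we do not compute the source of $d_3$. It suffices to know that every element of the source is \emph{divisible by $q_0$}. A differential killing $q_0x_{j-1}$ can then be divided by $q_0$, and the result contradicts $x_j\ne0$.

Lemma~\ref{div} proves this divisibility, in a general range of degrees, without listing classes of the source or computing any differentials on them. Lemma~\ref{inj} allows us to cancel $q_0$. Its proof is a shortened form of the calculation in \cite[\S2]{LL}, with one cobar identity in place of the Massey products of arbitrary length used there. We assume no result of \cite{LL} or \cite{BX}.

\section{Standard facts}

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

\subsection*{The first five lines}
We use the following published results, all of which are also used in \cite{LL}. Recall that $h_i\in H^{1,2^i}$, and that $h_ih_{i+1}=0$ and $h_0h_2^2=0$.

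\begin{enumerate}
\item[(F1)] (Wang \cite{Wang}.) $H^{3,*}$ is spanned by the monomials $h_ah_bh_c$ and the classes $c_a$ of internal degree $11\cdot2^a$, for $a,b,c\ge0$.

\item[(F2)] (Lin \cite{Lin}.) $H^{4,*}$ is spanned by the subspaces $h_aH^{3,*}$ and the classes $d_a$, $e_a$, $f_a$, $g_{a+1}$, $p_a$, $D_3(a)$, $p'_a$, for $a\ge0$. The internal degrees of these classes are $2^a$ times $18$, $21$, $22$, $24$, $37$, $65$, $73$, respectively.

\item[(F3)] (Lin \cite{Lin}, Chen \cite{Chen}.) In $H^{5,*}$, every $x_j$ is nonzero. For $j\ge4$, so are the products $h_0h_{j-1}^2h_{j+1}h_{j+4}$ and $h_0h_{j-1}^2h_{j+3}^2$.
\end{enumerate}

\subsection*{The Cartan--Eilenberg spectral sequence}
Let $P=\F[\xi_1^2,\xi_2^2,\dots]\subset A$. Let $S=\F[q_0,q_1,\dots]$ be the $P$-comodule algebra with
\[
|q_n|=2^{n+1}-1,\qquad \psi(q_n)=\sum_{i=0}^n\xi_{n-i}^{2^{i+1}}\otimes q_i\qquad(\xi_0=1).
\]
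Write $S^k$ for the subcomodule of forms of polynomial degree $k$. There is a multiplicative spectral sequence \cite[Thm.~4.4.3]{Ravenel}
\[
E_2^{p,k,t}=\Ext_P^{p,t}(S^k)\Longrightarrow H^{p+k,t},
\qquad d_r\colon E_r^{p,k,t}\to E_r^{p+r,\,k-r+1,\,t},
\]
in which $q_0$ detects $h_0$. Squaring is an isomorphism $A\to P$ that doubles degrees. It identifies $E_2^{p,0,2t}$ with $H^{p,t}$, and the edge map $E_2^{p,0,2t}\to H^{p,2t}$ with $\Sq^0$ \cite[Prop.~11.10]{May}.

We need three elementary properties of this spectral sequence.

\begin{enumerate}
\item[(C1)] \emph{The even differentials vanish. In particular $E_3=E_2$.}
Indeed, $P$ is evenly graded and each $q_i$ has odd degree, so $E_2^{p,k,t}=0$ unless $t\equiv k\pmod2$.

\item[(C2)] \emph{If $H^{3,m}=0$, then $\Ext_P^{2,m}(S^1)=0$.}
Indeed, no $d_r$ with $r\ge3$ can enter or leave the position $(p,k)=(2,1)$. Hence $E_2^{2,1,m}=E_\infty^{2,1,m}$ is a subquotient of $H^{3,m}$.

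\item[(C3)] \emph{$E_2^{0,k,t}=0$ for $t\ne k$.}
Indeed, suppose that $f\in S^k$ satisfies $\psi(f)=1\otimes f$. Set $q_0=1$ and $q_1=q_2=\dots=0$ in the second tensor factor. This shows that $f(1,\xi_1^2,\xi_2^2,\dots)$ is constant, so $f$ is a scalar multiple of $q_0^k$.
\end{enumerate}

\section{Dividing by $q_0$}

\begin{lemma}\label{div}
Let $t>8$ be a multiple of $4$ with $\alpha(t)\ge3$ and $\alpha(t-8)\ge3$. Then
\[
q_0\colon E_2^{2,2,t}\longrightarrow E_2^{2,3,t+1}
\]
is surjective.
\end{lemma}

\begin{proof}
Since $q_0$ is primitive, $\bar S=S/(q_0)=\F[q_1,q_2,\dots]$ is a comodule algebra. There is an exact sequence of comodules
\[
0\longrightarrow\Sigma S^2\xrightarrow{\ q_0\ }S^3\xrightarrow{\ \pi\ }\bar S^3\longrightarrow0,
\]
so we must show that $\pi$ induces zero on $\Ext_P^{2,t+1}$.

Consider the comodule map
\[
S^3\to S^1\otimes S^2,\qquad
uvw\mapsto u\otimes vw+v\otimes uw+w\otimes uv\qquad(u,v,w\in S^1).
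\]
Its composite with multiplication is $3=1$; this is Euler's identity. Therefore $\pi$ factors as
\[
S^3\longrightarrow S^1\otimes S^2\longrightarrow S^1\otimes\bar S^2\longrightarrow\bar S^3,
\]
and it suffices to prove that $\Ext_P^{2,t+1}(S^1\otimes\bar S^2)=0$.

Filter $\bar S^2$ by internal degree. The associated graded comodule is trivial, with basis the monomials $q_aq_b$ for $1\le a\le b$, of degree $2^{a+1}+2^{b+1}-2$. By the long exact sequences of this filtration and (C2), it suffices to prove that
\[
H^{3,m}=0\qquad\text{whenever}\quad m=t+3-2^{a+1}-2^{b+1},\quad a,b\ge1.
\]
Each such $m$ is congruent to $3$ modulo $4$. A product of three $h_i$'s in such a degree either equals $h_0^3$ or has the factor $h_0h_1=0$. The only $c_i$ of odd degree is $c_0$. By (F1), $H^{3,m}\ne0$ therefore forces $m=3$ or $m=11$. But then $t$ or $t-8$ equals $2^{a+1}+2^{b+1}$, contrary to hypothesis.
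\end{proof}

\section{Cancelling $q_0$}

\begin{lemma}\label{inj}
Let $t=21\cdot2^{j+1}$ with $j\ge3$. Then
\[
q_0\colon E_2^{5,0,t}\longrightarrow E_2^{5,1,t+1}
\]
is injective.
\end{lemma}

\begin{proof}
Under the isomorphism $A\cong P$, the comodule $\Sigma S^1$ corresponds to the $A$-comodule $V$ with basis $w_0,w_1,\dots$, where
\[
|w_n|=2^n,\qquad \psi(w_n)=\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes w_i.
\]
Put $N=21\cdot2^j+1$. The map in the lemma becomes the map $H^{5,N-1}\to\Ext_A^{5,N}(V)$ induced by the inclusion of $w_0$. Setting $\bar V=V/\F w_0$, it thus suffices to show that $\Ext_A^{4,N}(\bar V)=0$.

Filter $\bar V$ by degree. This gives a spectral sequence of $H^{*,*}$-modules converging to $\Ext_A(\bar V)$, with first page $\bigoplus_{i\ge1}H^{*,*}w_i$. Its differential $\delta_r$ lowers $i$ by $r$. For $i\ge1$ we have
\begin{equation}\label{diffs}
\delta_1(w_{i+1})=h_iw_i,\qquad \delta_2(h_iw_{i+2})=h_{i+1}^2w_i.
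\end{equation}
The first formula is read off from the coaction. For the second, put $\rho=\xi_1^{2^i}$ and $\sigma=\xi_2^{2^i}$. Then $\rho$ is primitive and $\sigma$ has reduced coproduct $\rho^2\otimes\rho$. In the cobar complex, modulo the terms involving $w_l$ with $l<i$, this gives
\[
d\bigl([\rho]w_{i+2}+[\sigma+\rho^3]w_{i+1}+[\rho\sigma]w_i\bigr)=[\rho^2|\rho^2]w_i,
\]
which proves \eqref{diffs}.

In bidegree $(4,N)$, the coefficient of $w_i$ on the first page lies in $H^{4,n+1}$, where $n=21\cdot2^j-2^i$. If $i\ge j+5$, this group has negative internal degree and vanishes. If $1\le i\le j-2$, then $\alpha(n+1)=3+j-i\ge5$, and the group vanishes by (F2). The remaining groups are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
i&n&H^{4,n+1}\text{ is spanned by}\\ \hline
j-1&2^{j-1}+2^{j+2}+2^{j+4}&h_0h_{j-1}h_{j+2}h_{j+4}\\
j&2^{j+2}+2^{j+4}&h_0h_{j+1}^2h_{j+4}\\
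j+1&2^j+2^{j+1}+2^{j+4}&0\\
j+2&2^j+2^{j+4}&h_0h_jh_{j+3}^2,\quad h_0h_{j-1}^2h_{j+4}\\
j+3&2^j+2^{j+2}+2^{j+3}&0\\
j+4&2^j+2^{j+2}&h_0h_{j-1}^2h_{j+2}
\end{array}
\]
To check the table, consider the spanning classes in (F2) of odd degree $n+1$ that are not monomials in the $h_a$. They are $h_0c_a$ and $h_ac_0$ for $a\ge1$, and $e_0$, $p_0$, $D_3(0)$, $p_0'$. They have
\[
n=11\cdot2^a,\quad 10+2^a,\quad 20,\quad 36,\quad 64,\quad 72.
\]
None of them occurs, because each $n$ in the table is a multiple of $4$, is at least $40$, and has odd part $5$, $13$, $17$, $19$ or $41$. This leaves the monomials $h_0h_ah_bh_c$ with $2^a+2^b+2^c=n$. The table lists all of these that have no factor $h_lh_{l+1}$.

By \eqref{diffs}, three of the five classes are boundaries:
\begin{align*}
h_0h_{j-1}h_{j+2}h_{j+4}\,w_{j-1}&=\delta_1(h_0h_{j+2}h_{j+4}\,w_j),\\
h_0h_{j+1}^2h_{j+4}\,w_j&=\delta_2(h_0h_jh_{j+4}\,w_{j+2}),\\
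h_0h_jh_{j+3}^2\,w_{j+2}&=\delta_2(h_0h_jh_{j+2}\,w_{j+4}).
\end{align*}
The other two are zero if $j=3$, since $h_0h_2^2=0$. If $j\ge4$, they support the differentials
\begin{align*}
\delta_1(h_0h_{j-1}^2h_{j+4}\,w_{j+2})&=h_0h_{j-1}^2h_{j+1}h_{j+4}\,w_{j+1},\\
\delta_2(h_0h_{j-1}^2h_{j+2}\,w_{j+4})&=h_0h_{j-1}^2h_{j+3}^2\,w_{j+2}.
\end{align*}
Both targets are nonzero on the first page by (F3). The second target remains nonzero on the second page, because row $j+3$ of the table is zero. Hence the third page vanishes in bidegree $(4,N)$, and $\Ext_A^{4,N}(\bar V)=0$.
\end{proof}

\section{Proof of the theorem}

Let $j\ge3$ and $t=21\cdot2^{j+1}$. Then $\alpha(t)=3$ and $\alpha(t-8)=j\ge3$, so both lemmas apply. Let $y\in E_2^{5,0,t}=H^{5,t/2}$ be the class $x_{j-1}$. Its image under the edge map is $\Sq^0x_{j-1}=x_j$.

Suppose that $h_0x_j=0$. Then the permanent cycle $q_0y\in E_2^{5,1,t+1}$ is zero in $E_\infty$. By (C1), only $d_3$ and $d_5$ can hit this position. The source of $d_5$ is $E_5^{0,5,t+1}$, which is zero by (C3). Hence, in $E_3=E_2$,
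\[
q_0y=d_3z\qquad\text{for some }z\in E_2^{2,3,t+1}.
\]
By Lemma~\ref{div}, $z=q_0z'$ for some $z'\in E_2^{2,2,t}$, and so $q_0y=q_0\,d_3z'$. By Lemma~\ref{inj}, $y=d_3z'$. The edge map therefore sends $y$ to zero. Thus $x_j=0$, contradicting (F3). \qed

\end{document}
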